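\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}

\title[Boundary-reducible handle additions]{Boundary-reducible handle additions along separating slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ be separating slopes on a boundary component $F$ of a simple $3$--manifold $M$, and suppose that each of $M(\alpha)$ and $M(\beta)$ is reducible or $\partial$-reducible. Qiu and Zhang conjectured that $\D(\alpha,\beta)=0$. By work of Scharlemann and Wu and of Guo, this holds if one of the two manifolds is reducible. We prove that it also holds if $\partial M-F$ is compressible in one of them. In the remaining case we lower the known bound from $8$ to $4$.
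\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected orientable $3$--manifold that is \emph{simple}: it contains no essential sphere, disk, annulus or torus. We fix a component $F$ of $\partial M$ of genus at least two. A \emph{slope} is an essential simple closed curve $\gamma\subset F$, and $M(\gamma)$ is the result of adding a $2$--handle to $M$ along $\gamma$. The geometric intersection number of two slopes is written $\D(\alpha,\beta)$.

Qiu and Zhang \cite[Conjecture~1]{QZ} conjectured that separating slopes $\alpha,\beta$ satisfy $\D(\alpha,\beta)=0$ if each of $M(\alpha)$ and $M(\beta)$ is reducible or $\partial$-reducible. Scharlemann and Wu \cite{SW} had proved this when one manifold is reducible and the other is $\partial$-reducible. Guo \cite{Guo} recently proved it when both are reducible, improving the bound $2$ of \cite{QZ}.

Less is known when both manifolds are $\partial$-reducible. Li, Qiu, and Zhang \cite{LQZ} settled the case $g(F)=2$. In higher genus they obtained $\D(\alpha,\beta)\le2$, provided that in both manifolds only components of $\partial M-F$ compress. Without that proviso, the best bound we know of is $\D(\alpha,\beta)\le8$, due to Lou and Zhang \cite{LZ}. We extend Guo's theorem and improve both of these bounds.

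\begin{theorem}\label{thm:main}
Let $\alpha,\beta\subset F$ be separating slopes such that each of $M(\alpha)$ and $M(\beta)$ is reducible or $\partial$-reducible.
\begin{enumerate}
\item If $M(\alpha)$ is reducible, or if $\partial M-F$ is compressible in $M(\alpha)$, then $\D(\alpha,\beta)=0$.
\item In every case, $\D(\alpha,\beta)\le4$.
\end{enumerate}
\end{theorem}

The reducible alternative in (1) is quoted from \cite{SW,Guo}; the other assertions are proved here. Since $F$ carries at most $2g(F)-3$ disjoint nonparallel separating slopes, we obtain a count.

\begin{corollary}
Up to isotopy, at most $2g(F)-3$ separating slopes $\gamma\subset F$ have the property that $M(\gamma)$ is reducible or $\partial M-F$ is compressible in $M(\gamma)$.
\end{corollary}

We do not prove the whole conjecture. What remains open is the case in which $\D(\alpha,\beta)\in\{2,4\}$, both manifolds are irreducible, and all their compressible boundary components come from $F$.

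For Dehn fillings, Wu \cite{Wu} showed that two $\partial$-reducing slopes have distance at most one. For handle additions, Taylor \cite{Taylor} and Guo \cite{Guo} use sutured manifolds. We work instead with intersections of planar surfaces, and borrow several ideas. Types and their derivatives are due to Gordon and Luecke \cite{GL1,GL2}, and Section~3 adapts the induction of \cite{GL1}. Directing edges by their labels goes back to Scharlemann \cite{Sch}; related index counts appear in \cite{DH,HM}.

Section~2 sets up the intersection graphs. Section~3 restricts the loops that can occur in them. Section~4 proves Theorem~\ref{thm:main}(1) by minimizing over a class of surfaces containing annuli as well as disks. Section~5 proves Theorem~\ref{thm:main}(2) by counting edges in both graphs at once.

\section{Preliminaries}

Write $S=\partial M-F$, and let $\alpha,\beta\subset F$ be separating slopes.

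\subsection{Known distance bounds}

The first result combines \cite[Corollary~4.4]{SW} with \cite[Theorem~1.1]{Guo}. The second is \cite[Theorem~2]{LQZ}.

\begin{theorem}[Scharlemann--Wu, Guo]\label{thm:red}
If $M(\alpha)$ is reducible and $M(\beta)$ is reducible or $\partial$-reducible, then $\D(\alpha,\beta)=0$.
\end{theorem}

\begin{theorem}[Li--Qiu--Zhang]\label{thm:LQZ}
Suppose that, for both $\gamma=\alpha$ and $\gamma=\beta$, the surface $S$ is compressible and $\partial M(\gamma)-S$ is incompressible in $M(\gamma)$. Then $\D(\alpha,\beta)\le2$.
\end{theorem}

By Theorem~\ref{thm:red}, we may assume from now on that both manifolds are $\partial$-reducible. We also assume that $\D=\D(\alpha,\beta)>0$. Since $\alpha$ separates, $\D$ is even.

\subsection{Planar surfaces and their intersections}

A properly embedded surface $\hP\subset M(\alpha)$ will always have its boundary in $\partial M$ and meet the $2$--handle in $p$ parallel copies of the core disk. We put $P=\hP\cap M$. We use $\hQ$, $q$ and $Q$ in the same way for $M(\beta)$.

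A disk or annulus $\hP$ is \emph{minimal} if no homeomorphic surface with the same boundary has smaller $p$. A compressing disk $\hQ$ for $\partial M(\beta)$ is \emph{tight} if $q$ is least among compressing disks whose boundary lies in $\partial M(\beta)-S$ or on the same component as $\partial\hQ$. In that case $q\ge1$, and $Q$ is incompressible and $\partial$-incompressible in $M$. Indeed, a compression or $\partial$-compression would produce a disk of one of these two kinds with smaller $q$; see \cite[proof of Lemma~2.1]{LZ}.

We work in the following setting.
\begin{itemize}
\item[($*$)] The disk $\hQ$ is tight, and $\partial Q$ meets $\alpha$ minimally, in $n$ points. The surface $\hP$ is a minimal disk or annulus with $p\ge1$. The surfaces $P$ and $Q$ are transverse, and no circle of $P\cap Q$ bounds a disk in $Q$.
\end{itemize}
As $Q$ is incompressible, no circle of $P\cap Q$ bounds a disk in $P$ either. Also
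\begin{equation}\label{eq:chi}
-2\chi(Q)=2q-2<\D q\le n.
\end{equation}

The disks in which $\hP$ meets the handle are its \emph{vertices}. Number them $1,\dots,p$ upward along the cocore, and let $\partial_iP$ be the boundary of vertex $i$. They divide the cocore into \emph{intervals} $0,\dots,p$, with interval $i$ just above vertex $i$. Coorient $\hP$. The \emph{sign} $s_i$ is $1$ if the coorientation points upward at vertex $i$, and $-1$ otherwise.

We take $\partial Q$ to cross the attaching annulus in $n$ spanning arcs. The part of such an arc from $\partial_1P$ to $\partial_pP$ is a \emph{strand}. The $n$ arcs of $\partial Q$ between consecutive strands are \emph{end arcs}. Because $\alpha$ separates, an end arc is either a \emph{bottom arc}, leaving and returning to $\partial_1P$ from below, or a \emph{top arc}, leaving and returning to $\partial_pP$ from above. We regard each half of an end arc as a copy of interval $0$ or $p$. Orient $Q$. Then $\partial Q$ alternately ascends and descends, turning at the midpoints of end arcs.

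The arcs of $P\cap Q$ are \emph{edges}. A \emph{loop} is an edge with both ends at one vertex of $\hP$. The sign of an endpoint of an edge is the sign with which $\partial Q$ crosses $P$ there. At vertex $i$ it is $s_i$ on an ascending strand and $-s_i$ on a descending one. The \emph{parity rule} says that the two ends of an edge have opposite signs.

The \emph{faces} of a set $\mathcal E$ of edges are the components of $Q$ cut along $\mathcal E$, so
\begin{equation}\label{eq:euler}
\sum_f\chi(f)=\chi(Q)+|\mathcal E|.
\end{equation}
The copies of edges in the boundary of a face are its \emph{sides}, and the arcs of $\partial Q$ between them are its \emph{corners}. A \emph{polygon} is a disk face, of some set of edges, whose corners all lie in strands. For a set $L$ of vertices, $G(L)$ is the set of edges with at least one end in $L$.

\subsection{Types and cycles}

A \emph{type} $\tau$ assigns a direction $\tau_i=\pm1$, up or down, to each interval, with $\tau_0=\tau_p$. When discussing types we identify intervals $0$ and $p$, so that the vertices are cyclically ordered. A vertex is a \emph{source} if both adjacent intervals point away from it, and a \emph{sink} if both point toward it. Write $C(\tau)$ and $A(\tau)$ for the sets of sources and sinks. They alternate in the cyclic order.

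A type directs the copies of the intervals in $\partial Q$. An end of a corner lying at a vertex is therefore a \emph{head} or a \emph{tail}. A side is a \emph{switch} if it joins two heads or two tails. A pair $(L,\tau)$ is \emph{acyclic} if $L\supset C(\tau)\cup A(\tau)$ and every polygon that is a face of $G(L)$ has a switch. The last condition says that the corners of such a polygon do not all point the same way around it.

\begin{lemma}\label{lem:type}
There is a type $\tau$ such that $(\{1,\dots,p\},\tau)$ is acyclic.
\end{lemma}

\begin{proof}
Consider the polygons that are faces of the set of all edges. Their interiors miss $P$. Counting corners with sign assigns to each a vector in $\mathbb Q^{p-1}$. Let $K\subset\{1,\dots,p-1\}$ be nonempty. We claim that the polygons using only intervals in $K$ do not span $\mathbb Q^K$.

Otherwise choose $|K|$ of them with independent vectors. Let $W$ be a regular neighborhood of the union of $\hP$, the parts of the $2$--handle corresponding to $K$, and these polygons. Thus $W$ is obtained from $\hP\times I$ by adding $|K|$ $1$--handles and $|K|$ homologically independent $2$--handles. If $\hP$ is a disk, $\partial W$ is a sphere. If $\hP$ is an annulus, $\partial W$ is a torus, and the curves $\partial\hP$ are essential on it because they are nonzero in $H_1(W;\mathbb Q)$. In either case the frontier of $W$ consists of two surfaces homeomorphic to $\hP$, with boundaries parallel to $\partial\hP$. Together they meet the cocore $2p-2|K|$ times. This contradicts minimality and proves the claim.

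Start with $K=\{1,\dots,p-1\}$. Choose a nonzero $w\in\mathbb Q^K$ orthogonal to the polygons using only intervals in $K$. Put $\tau_i=\operatorname{sign}w_i$ where $w_i\ne0$, and repeat with $\{i\in K:w_i=0\}$ in place of $K$. Finally put $\tau_0=\tau_p=1$. A polygon without a switch would pair nontrivially with $w$ at the first stage at which one of its intervals was directed, which is impossible.
\end{proof}

\begin{corollary}\label{cor:desc}
The boundary of a polygon cannot be traversed so that every corner ascends and every side leads from a vertex to a strictly lower vertex.
\end{corollary}

\begin{proof}
An edge inside such a polygon joins vertices of opposite signs, by the parity rule. These vertices are distinct, so one of the two polygons cut off by the edge has the same property. We may therefore assume that there is no edge inside. Each corner then rises by one, so each side drops by exactly one, and all corners are copies of one interval. Such a face has no switch for any type, contrary to Lemma~\ref{lem:type}.
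\end{proof}

We also view the edges as a graph in $\hP$. For a strand $x$, an \emph{$x$-cycle} is an embedded directed cycle in this graph whose vertices all have the same sign and whose edges all start on $x$. A loop is an example. An $x$-cycle is \emph{great} if it bounds a disk in $\hP$ all of whose vertices have that sign.

\begin{lemma}\label{lem:great}
There is no great $x$-cycle.
\end{lemma}

\begin{proof}
By \cite[Lemma~2.6.2]{CGLS}, the disk bounded by a great $x$-cycle contains a Scharlemann cycle. This bounds a disk $f\subset P$, with interior disjoint from $Q$, whose boundary alternates between $k\ge1$ edges and $k$ arcs of $\partial P$. These arcs lie at vertices of one sign. They all cross, in the same direction, one rectangle $B$ of the attaching annulus cut along $\partial Q$.

If $k=1$, the edge is inessential in $Q$, by $\partial$-incompressibility. The arc crossing $B$ is then homotopic rel endpoints into $\partial Q$, in $M$ and hence in $F$. This contradicts minimal position.

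Suppose $k\ge2$. By the parity rule, $Q'=Q\cup B$ is orientable. The curve $\partial f$ has algebraic intersection number $\pm k$ with a proper arc in $Q'$, so it is nonseparating. Hence $B$ joins distinct components of $\partial Q$, and $Q'$ has genus one. The new boundary component is either trivial in $F$ or isotopic to $\partial\hQ$ in $\partial M(\beta)$. Push $B$ into $M$, compress $Q'$ along $f$, and cap off. The result is a disk with boundary isotopic to $\partial\hQ$ and with fewer than $q$ vertices, contradicting tightness.
\end{proof}

\section{Restrictions on loops}

We continue to assume ($*$). This section proves the following.

\begin{proposition}\label{prop:loops}
Suppose that a loop at vertex $u$ bounds a disk in $\hP$. Then the interior of this disk contains a vertex lower than $u$ and a vertex higher than $u$. In particular, $u\ne1,p$.
\end{proposition}

\subsection{Counting switches}

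Fix a type. For an edge $e$ with both ends at vertices, let $\omega(e)\in\{0,1,2\}$ be the number of its sides that are not switches. A source gives a tail on both sides of $e$, a sink gives a head on both sides, and any other vertex gives one of each. Hence:
\begin{enumerate}
\item[(W1)] unless $e$ joins two sources or two sinks, $\omega(e)$ is at least the number of ends of $e$ at sources or sinks;
\item[(W2)] if the type is constant and $e$ joins vertices of opposite signs, then $\omega(e)=2$.
\end{enumerate}

\begin{lemma}\label{lem:count}
If $(L,\tau)$ is acyclic and no edge of $G(L)$ meets $\partial\hP$, then $\sum_{e\in G(L)}\omega(e)<2n$.
\end{lemma}

\begin{proof}
Around a face $f$ of $G(L)$, the direction given by $\tau$ reverses exactly at switches and at midpoints of end arcs. A disk face has an even number of reversals, and this number is nonzero by acyclicity. So every face has at least $2\chi(f)$ reversals. By \eqref{eq:euler},
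\[
2\chi(Q)+2|G(L)|\le\sum_e\bigl(2-\omega(e)\bigr)+n.
\]
Now apply \eqref{eq:chi}.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $(L,\tau)$ be acyclic, and let $E$ be a polygon whose sides belong to $G(L)$. Suppose that $m$ of its sides are switches. Let $a$, respectively $c$, be the sum of the signs of the edge endpoints that lie in the interiors of corners of $E$ at sinks, respectively sources. Then $|a|+|c|\le m-2$.
\end{lemma}

\begin{proof}
The $r$ edges of $G(L)$ inside $E$ cut it into $r+1$ polygons, each with at least two switches. Thus $2(r+1)\le m+\sum(2-\omega(e))$, that is, $\sum\omega(e)\le m-2$. Every endpoint counted in $a$ or $c$ belongs to one of these $r$ edges. An edge joining two sinks or two sources contributes zero, by the parity rule. So (W1) gives $|a|+|c|\le\sum\omega(e)$.
\end{proof}

\subsection{Changing the type}

Let $(L,\tau)$ be acyclic with $\tau$ nonconstant, let $U\subset L$, and let $\varepsilon=\pm1$. Put $L'=C(\tau)\cup U$. The vertices of $L'$ divide the cyclic sequence of intervals into \emph{gaps}, each having at most one sink in its interior. Define $\tau'$ to be $\varepsilon s_v$ on a gap with an interior sink $v$, and to equal $\tau$ on the other gaps. Following \cite{GL1}, we call $(L',\tau')$ the \emph{$\varepsilon$-derivative relative to $U$}.

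\begin{lemma}\label{lem:derivative}
If every edge of $G(U)$ has both ends in $U\cup C(\tau)$, then $(L',\tau')$ is acyclic.
\end{lemma}

\begin{proof}
The type $\tau'$ is constant on each gap. Suppose that a polygon $E$ is a face of $G(L')$ and has no switch for $\tau'$. Apply Lemma~\ref{lem:polygon} to $E$ and $\tau$. No corner of $E$ has a source in its interior. By the definition of $\tau'$, all endpoints counted in $a$ have the same sign, so there are $|a|$ of them.

Let $h$ sides of $E$ join two $\tau$-heads. The two kinds of reversal alternate around $\partial E$, so $h+|a|$ sides join two $\tau$-tails. Thus $m=2h+|a|$, and Lemma~\ref{lem:polygon} gives $h\ge1$.

A side joining two $\tau$-heads has no end at a source. So one of its ends lies in $U$, and by hypothesis both do. The two adjacent gaps each have a $\tau$-head at an end, and hence have no interior sink. Therefore $\tau'=\tau$ on them, and the side is a switch for $\tau'$, a contradiction.
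\end{proof}

The next construction passes to an arbitrary set of vertices in one step. Fix $\tau$ and $\varepsilon=\pm1$. For vertices $y<z$, list in order the sources and sinks strictly between them, together with those of $y,z$ that are tails of the segment $[y,z]$. The list alternates between non-sinks and sinks, and it begins and ends with a non-sink. Hence
\[
\rho[y,z]=\varepsilon\sum_{\text{listed sinks }v}s_v+\sum_{\text{other listed }v}s_v
\]
is odd. Say that $\rho$ directs a corner over $[y,z]$ upward if $\rho[y,z]>0$, and downward otherwise.

\begin{lemma}\label{lem:rho}
Let $(L,\tau)$ be acyclic, and let $E$ be a polygon whose sides belong to $G(L)$. Then $\rho$ does not direct all corners of $E$ the same way around $E$.
\end{lemma}

\begin{proof}
Let $E$ have $k$ corners. Add their values of $\rho$, with a minus sign for the descending ones. In the notation of Lemma~\ref{lem:polygon}, the total is $\varepsilon a+c+t$, where $t$ is the sum of the signs of the corner ends that are tails. A switch contributes zero to $t$, and any other side contributes $\pm1$. So the total has absolute value at most $(m-2)+(k-m)=k-2$. Its $k$ odd terms cannot all have the same sign.
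\end{proof}

\subsection{Proof of Proposition~\ref{prop:loops}}

\begin{proof}
Call a disk $D\subset\hP$ \emph{marked} if it is bounded by an $x$-cycle, for some $x$, and its set $V$ of interior vertices belongs to an acyclic pair $(V,\tau)$. By Lemma~\ref{lem:great}, any disk bounded by an $x$-cycle contains a vertex of sign opposite to that of the cycle.

Suppose that the proposition fails for a loop at $u$, and let $V$ be the set of vertices inside it. By symmetry, assume $u<\min V$. Form $\rho$ from the type of Lemma~\ref{lem:type}. A corner of $G(V)$ lying in a strand runs over $[u,\min V]$ or between consecutive vertices of $V$. Direct each segment between consecutive vertices of $V$ by $\rho$, and give all remaining intervals the direction of $\rho[u,\min V]$. Lemma~\ref{lem:rho} shows that the disk bounded by the loop is marked.

Now choose a marked disk $D$, with pair $(V,\tau)$, for which $|V|$ is least. Call a nonempty set $W\subset V$ a \emph{web} if its vertices have one sign and fewer than $n$ edges have exactly one end in $W$. For a web there is a strand $x'$ such that every edge starting on $x'$ at a vertex of $W$ ends in $W$. By the parity rule, such an edge does not also end on $x'$. Following these edges gives an $x'$-cycle with vertex set $X\subset W$. It bounds a disk $D'\subset D$ whose set $U$ of interior vertices is smaller than $V$. Every edge of $G(U)$ has both ends in $U\cup X$. We will choose a web for which $D'$ is marked, which is a contradiction.

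\smallskip
\noindent\emph{Case 1: $\tau$ is constant.} The vertices of $V$ with sign opposite to that of $\partial D$ form a web, by (W2) and Lemma~\ref{lem:count}. By Lemma~\ref{lem:polygon}, $(U,\tau)$ is acyclic.

\smallskip
\noindent\emph{Case 2: $\tau$ is not constant.} Put $(L^0,\tau^0)=(V,\tau)$. Reversing a type preserves acyclicity and exchanges sources and sinks. If $C(\tau^k)$ or $A(\tau^k)$ contains vertices of both signs, reverse $\tau^k$ if necessary so that $A(\tau^k)$ does. Then let $(L^{k+1},\tau^{k+1})$ be a derivative relative to $\varnothing$. It is acyclic and nonconstant, and has at most half as many sources.

The process stops at a type $\tau^r$ for which each of $C(\tau^r)$ and $A(\tau^r)$ has a single sign. By (W1) and Lemma~\ref{lem:count}, one of them is a web. After a last reversal, we may take it to be $C(\tau^r)$. With all reversals made, $\tau^{k+1}$ is the $\varepsilon_k$-derivative of $\tau^k$ for some $\varepsilon_k$. Define $X$, $D'$ and $U$ from this web. Then $X\subset C(\tau^k)$ for every $k$.

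Starting from $(V,\sigma^0)=(V,\tau^0)$, let $\sigma^{k+1}$ be the $\varepsilon_k$-derivative of $\sigma^k$ relative to $U$.

\medskip
\noindent\emph{Claim 1.} For $0\le k\le r$, the pair containing $\sigma^k$ is acyclic, and
\[
C(\tau^k)-U\subset C(\sigma^k),\qquad A(\sigma^k)-U\subset A(\tau^k).
\]

\smallskip
\noindent\emph{Proof of Claim 1.}
This is clear for $k=0$; assume it for $k$. Then $X\subset C(\sigma^k)$, so Lemma~\ref{lem:derivative} gives acyclicity at the next stage. Every gap of $C(\sigma^k)\cup U$ lies in a gap of $C(\tau^k)$. If the smaller gap has an interior $\sigma^k$-sink, this is the unique $\tau^k$-sink of the larger gap. Hence $\sigma^{k+1}=\tau^{k+1}$ on gaps with an interior sink, while $\sigma^{k+1}=\sigma^k$ on the others.

A vertex of $C(\tau^{k+1})-U$ is a source of both $\tau^{k+1}$ and $\sigma^k$, and so it is a source of $\sigma^{k+1}$. A vertex of $A(\sigma^{k+1})-U$ is a source of $\sigma^k$. The type has therefore changed on both adjacent gaps, so it agrees there with $\tau^{k+1}$. Thus the vertex lies in $A(\tau^{k+1})$. \qed

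\medskip
Let $s$ be the sign of the vertices in $X$. These are sources of $\sigma^r$, and the sinks of $\sigma^r$ outside $U$ all have one sign. Form $\rho$ from $\sigma^r$, choosing $\varepsilon$ so that each of these sinks contributes $s$. Suppose that $[y,z]$ contains a vertex of $X$ and has no vertex of $U$ in its interior. Then all listed sinks and at least one other listed vertex contribute $s$. These form a majority of the list, so $\rho[y,z]$ has sign $s$.

Direct each segment between consecutive vertices of $U$ by $\rho$, and give all remaining intervals the direction $s$. A corner of $G(U)$ lying in a strand either joins consecutive vertices of $U$ or has an end in $X$. In both cases the new type directs it as $\rho$ does. By Lemma~\ref{lem:rho}, $D'$ is marked.
\end{proof}

\section{Compressing the other boundary components}

\subsection{A face at one end of the handle}

A \emph{terminal face} is a disk face of the set of all edges whose corners in $F$ are all bottom arcs or all top arcs, and which has at most one corner in $S$.

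\begin{lemma}\label{lem:terminal}
Assume \textup{($*$)}, and suppose that $\partial\hP\cap\partial Q\subset S$. Then there is a terminal face.
\end{lemma}

\begin{proof}
We use the faces of the set of all edges. Every end arc is a corner. Let $k(f)$ be the number of corners of $f$ that are not end arcs. By \eqref{eq:chi} and \eqref{eq:euler},
\[
\sum_f\bigl(k(f)-2\chi(f)\bigr)=-2\chi(Q)-n<0.
\]
Suppose that an edge joins vertices $i<j$ of opposite signs. One of its sides is adjacent to intervals $i$ and $j-1$; give it weight $1$. The other is adjacent to intervals $i-1$ and $j$; give it weight $-1$. Give all other sides weight $0$, and let $\phi(f)$ be the total weight of the sides of $f$. Since $\sum\phi(f)=0$, some face satisfies
\begin{equation}\label{eq:bad}
k(f)-\phi(f)<2\chi(f).
\end{equation}
We show that $f$ is terminal.

Remove from $\partial f$ the sides of weight $0$ and everything in $S$, and cut at the midpoints of end arcs. Call the resulting pieces \emph{runs}, ignoring circles of $\partial Q$ that meet no edge. Along a run the intervals all ascend or all descend. Let $d(R)$ be the number of corners of a run $R$ lying in strands, minus the total weight of its sides. If $f$ has $b$ corners in $S$, then
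\[
k(f)-\phi(f)=b+\sum_Rd(R).
\]

Let $o$ be the number of sides of weight $-1$ in $R$. If $R$ is a circle, then $d(R)=2o$, and $o\ge1$ by Corollary~\ref{cor:desc} when $f$ is a disk. If $R$ is an arc containing $t\le2$ halves of end arcs, then
\[
d(R)=1-t+2o.
\]
Any side of $R$ adjacent to half an end arc has weight $-1$. Hence $d(R)=0$ if $R$ is just half an end arc, in which case we call it \emph{trivial}. For any other arc, $d(R)\ge1$, with equality only if $t\in\{0,2\}$. By \eqref{eq:bad}, $f$ is a disk, its runs are arcs, and $b+\sum d(R)\le1$.

A side of weight $0$ joining two vertices joins vertices of the same sign. So its adjacent intervals both lie above their vertices or both lie below. In particular, it cannot join a bottom arc to a top arc. If all runs are trivial, it follows that $f$ is terminal.

Otherwise $b=0$, and there is exactly one nontrivial run $R$, with $t\in\{0,2\}$. Consecutive runs go in opposite directions, so the neighbors of $R$ are trivial runs. If $t=2$, they are halves of a bottom arc and of a top arc. If $t=0$, the same is true by the preceding paragraph, applied at the upper and lower ends of $R$. But the chain of trivial runs joining these neighbors cannot pass from bottom to top. This is a contradiction.
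\end{proof}

\begin{proposition}\label{prop:mixed}
If $S$ is compressible in $M(\alpha)$, then $\partial M(\beta)-S$ is incompressible in $M(\beta)$.
\end{proposition}

\begin{proof}
Otherwise there is a tight disk $\hQ$ with $\partial Q\subset F$. Choose a compressing disk $\hP$ for $S$ that minimizes $(p,|P\cap Q|)$ lexicographically. An innermost disk argument shows that ($*$) holds. Lemma~\ref{lem:terminal} gives a terminal face. It has no corner in $S$, so its sides are loops at vertex $1$ or $p$. This contradicts Proposition~\ref{prop:loops}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

\begin{proof}
Suppose that $S$ compresses in $M(\alpha)$ and $\D>0$. By Proposition~\ref{prop:mixed}, $\partial M(\beta)-S$ is incompressible, so $S$ compresses in $M(\beta)$. By symmetry, $\partial M(\alpha)-S$ is incompressible. Theorem~\ref{thm:LQZ} gives $\D=2$. Fix a tight disk $\hQ$; its boundary lies in $S$.

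Call an essential curve in $F$ \emph{free} if it is disjoint from the attaching annuli of $\alpha$ and $\beta$. Let $\mathcal P$ consist of the following surfaces in $M(\alpha)$:
\begin{enumerate}
\item[(i)] compressing disks for $S$;
\item[(ii)] disks bounded by a free curve;
\item[(iii)] annuli joining a free curve to a curve in $S$.
\end{enumerate}
Choose $\hP\in\mathcal P$ minimizing $(p,|P\cap Q|)$ lexicographically. Since $M$ is simple, $p\ge1$.

Suppose that we compress $\hP$ along an innermost disk of $Q$, or $\partial$-compress it along a disk face whose only corner lies in $S$. Then one resulting component belongs to $\mathcal P$ and has smaller complexity. So neither operation is possible. Thus ($*$) holds, and Lemma~\ref{lem:terminal} gives a terminal face $f$ with at least one end arc. By symmetry, assume that its end arcs are bottom arcs.

Since $\D=2$, the bottom arcs are parallel. They lie in a pair of pants $\Pi\subset F$ bounded by $\partial_1P$ and two curves $c_1,c_2$, and each of them separates $c_1$ from $c_2$. The curves $c_1,c_2$ are free, because $\alpha$ and $\beta$ form no bigon. We may take $\Pi$ disjoint from $\partial\hP$. Replace vertex $1$ of $\hP$ by $\Pi$, and push $\Pi$ into $M$ keeping $c_1\cup c_2$ fixed. This gives a planar surface $\hP'$ with $p-1$ vertices. It has two or three free boundary components, and at most one boundary component in $S$.

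The face $f$, trimmed near its bottom arcs, meets $\hP'$ in a simple closed curve or in an arc with both ends in $S$. Call this curve or arc $\ell$. Compressing or $\partial$-compressing along $f$ gives two planar surfaces. Each has at most $p-1$ vertices and at most one boundary component in $S$. If one of them had exactly one free boundary component, it would belong to $\mathcal P$, contradicting the choice of $\hP$. As there are at most three free components in all, one side $Y$ of $\ell$ in $\hP'$ contains none.

If $Y$ contains a whole boundary circle in $S$, cap it off abstractly. Then $Y$ is a disk. Since $Y$ contains neither $c_1$ nor $c_2$, it meets $\Pi$ in a nonempty union of rectangles, each lying between two bottom arcs of $\ell$. Removing these rectangles leaves disks, at least two of which are adjacent to only one rectangle. At most one of the disks meets $S$. So one of them is a disk in $\hP$ bounded by an arc of $\partial_1P$ and a single edge. This edge is a loop at vertex $1$, contradicting Proposition~\ref{prop:loops}.
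\end{proof}

\section{The general bound}

Choose compressing disks $\hP$ and $\hQ$ for $\partial M(\alpha)$ and $\partial M(\beta)$ with $p$ and $q$ as small as possible. Both are tight. Since $\D>0$, Theorem~\ref{thm:main}(1) shows that both boundaries lie in $F$. Isotope the essential surfaces $P$ and $Q$ so that their boundaries meet minimally and every component of $P\cap Q$ is essential in both. Then ($*$) holds, and it also holds with $P$ and $Q$ interchanged.

\subsection{Heights}

Number the vertices of $\hP$ so that $\partial\hP$ lies above $\partial_pP$. An endpoint on $\partial_iP$ has \emph{height} $i$, and an endpoint on $\partial\hP$ has height $p+1$. If a set $V$ of vertices carries no loops, every edge of $G(V)$ has an \emph{upper} and a \emph{lower} end. A corner of $G(V)$ is a \emph{transition} if it lies in a strand and joins an upper end to a lower end.

\begin{lemma}\label{lem:transition}
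Let $V$ carry no loops, and assume one of the following:
\begin{enumerate}
\item[(a)] $V=\{1,\dots,p\}$;
\item[(b)] all edges of $G(V)$ have both ends in $V\cup\{u\}$, where $\min V<u<\max V$.
\end{enumerate}
Then a face $f$ of $G(V)$ with $k$ sides has at most $k-2\chi(f)$ transitions.
\end{lemma}

\begin{proof}
We may assume that $f$ is a disk. Direct its sides downward. If they are not coherently directed around $f$, at least two corners join ends of the same kind, and we are done. So traverse $\partial f$ with all sides descending.

Let $m$ be the least height of an end of a side of $f$. Let $m'$ be the least element of $V$ greater than $m$, or $p+1$ if there is none. No corner jumps over a height in $V$. Starting at height $m$ and going around, we find that every corner starts at a height in $[m,m')$ and finishes at a height in $(m,m']$.

In case (a), every corner therefore goes from $m$ to $m+1$. If $m<p$, this contradicts Corollary~\ref{cor:desc}. If $m=p$, there are no transitions, and $k\ge2$ because edges are essential in $Q$.

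In case (b), a corner containing an end arc has both ends at $\min V$ or both at $\max V$. This is impossible here, as no element of $V$ lies in $(m,m')$. So all corners lie in strands. Since $u$ is the only possible height in $(m,m')$, they all ascend. This again contradicts Corollary~\ref{cor:desc}.
\end{proof}

\begin{corollary}\label{cor:noloops}
No vertex of $\hP$ or $\hQ$ carries a loop.
\end{corollary}

\begin{proof}
Take an innermost loop in $\hP$, and let $V$ be the set of vertices inside it. By Proposition~\ref{prop:loops}, condition (b) holds. Each strand has a lower end at $\min V$ and an upper end at $\max V$, so it contains a transition. Summing Lemma~\ref{lem:transition} over the faces gives $n\le-2\chi(Q)$, contrary to \eqref{eq:chi}. The argument for $\hQ$ is symmetric.
\end{proof}

Call an edge \emph{outer} if it joins a point of some $\partial_iP\cap\partial_jQ$ to a point of $\partial\hP\cap\partial\hQ$. The next fact is a case of \cite[Lemma~2.1]{SW}.

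\begin{lemma}\label{lem:parallel}
Two outer edges starting in the same set $\partial_iP\cap\partial_jQ$ are not parallel in both $P$ and $Q$.
\end{lemma}

\begin{proof}
Otherwise the two rectangles of parallelism form a singular proper annulus in $M$. One boundary curve consists of an arc of $\partial_iP$ and an arc of $\partial_jQ$ between two distinct intersection points. By minimal position it is nontrivial in $F$, and hence in $M$. The edges are essential arcs of the essential surface $Q$, so they are not homotopic rel endpoints into $\partial M$. The annulus theorem \cite{CF} now gives an embedded essential annulus in $M$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

\begin{proof}
Suppose that two outer edges at a vertex of $\hQ$ are not parallel in $Q$. Together with that vertex, they divide $\hQ$ into two subdisks, each containing other vertices. Among all subdisks arising in this way, choose one, $D_J$, whose set $J$ of interior vertices is smallest. If there is no such pair of edges, let $D_J=\hQ$ and let $J$ consist of all its vertices. In either case $J$ is nonempty, any two outer edges at a vertex of $J$ are parallel in $Q$, and edges join $J$ to at most one vertex outside $J$.

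Choose a set $I$ of vertices of $\hP$ in the same way. Put $a=|I|$, $b=|J|$, and
\[
Z=\bigcup_{i\in I,\ j\in J}\partial_iP\cap\partial_jQ,\qquad |Z|=\D ab.
\]

\medskip
\noindent\emph{Claim 1.} At most $2ab$ edges have an end in $Z$ and are disjoint from $\partial\hP$.

\smallskip
\noindent\emph{Proof of Claim 1.}
Apply Lemma~\ref{lem:transition}(a) to the faces in $D_J\cap Q$. This surface has Euler characteristic $1-b$ and has at most two edges in its boundary. It therefore contains at most $2-2(1-b)=2b$ transitions.

An edge as in the claim lies in $D_J$, and its upper end lies on a strand. Descend that strand from the upper end. We meet a lower end before leaving $D_J$, because all endpoints at height $1$ are lower ends, and so are the endpoints of outer edges on strands. Thus this strand contains a transition in $D_J$. Upper ends of equal height lie on different strands. So at most $2b$ of our edges have their upper end at any given height.

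Each of these edges joins two distinct vertices in a fixed set of at most $a+1$ vertices of $\hP$. Hence at most $a$ heights occur as upper ends. \qed

\medskip
By symmetry, at most $2ab$ edges have an end in $Z$ and are disjoint from $\partial\hQ$. An edge with both ends in $Z$ is included in both counts. An edge with one end in $Z$ is included in at least one of them unless it is outer. By the choice of $I$ and $J$ and Lemma~\ref{lem:parallel}, at most $ab$ outer edges have an end in $Z$. Therefore
\[
\D ab=|Z|\le2ab+2ab+ab.
\]
Thus $\D\le5$, and since $\D$ is even, $\D\le4$.
\end{proof}

\end{document}
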